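\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\an}{{\rm an}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tg}{{\boldsymbol t}}
\newcommand{\ag}{{\boldsymbol a}}

\numberwithin{equation}{section}
\theoremstyle{plain}
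\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Likely intersections and irreducibility]{Likely intersections and irreducibility of sparse polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11C08; Secondary 11G50, 12E25, 14T90.}
\keywords{Sparse polynomial system, irreducibility, Galois orbit, equidistribution, tropical variety.}

\begin{abstract}
We prove an irreducibility theorem for square systems of sparse polynomial equations with fixed coefficients, in any number of variables. Under a condition at two primes, for almost all choices of the exponents the non-torsion solutions are simple and conjugate to each other. This is a multivariate counterpart of Schinzel's theorem on lacunary polynomials.

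More generally, we treat the intersection of a fixed subvariety of a torus with a varying subtorus of complementary dimension, and obtain an arithmetic toric Bertini theorem in dimension zero. The proof plays the equidistribution of Galois orbits on Kummer covers against their ramification at a finite place.
\end{abstract}

\maketitle

\section{Introduction}

When are the solutions of a system of sparse polynomial equations all conjugate to each other? For one equation in one unknown, this is the irreducibility problem for lacunary polynomials, studied by Schinzel from the 1960s on. Here we address it for any number of unknowns.

We keep the coefficients \emph{fixed} and let the exponents \emph{vary}. Let $k\ge1$ and $N\ge 2$, let $\tg=(t_1,\dots,t_k)$, and consider the system
\begin{equation}\label{eq:system}
f_i=\gamma_{i,0}+\gamma_{i,1}\tg^{\ag_{i,1}}+\dots+\gamma_{i,N}\tg^{\ag_{i,N}}=0,\qquad i=1,\dots,k,
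\end{equation}
with $\ag_{i,j}\in\Z^k$. Solving it amounts to intersecting a fixed linear subvariety of $\Gm^{kN}$ of codimension $k$ with the subtorus parameterized by the monomials $\tg^{\ag_{i,j}}$. The dimensions are complementary, so the intersection is a \emph{likely} one. It is usually a large finite set, and we want to know how the Galois group acts on it.

Nothing is gained by restricting to linear varieties. Let $n=k+r$ with $k,r\ge1$, and let $X\subset\Gm^n$ be a geometrically irreducible closed subvariety of dimension $r$ over a number field $K$. For a subtorus $H\subset\Gm^n$ we write
\begin{itemize}
\item $Z(H)$ for the set of non-torsion points of $(X\cap H)(\Qb)$;
\item $P(H)$ for the set of primes $p$ such that some coordinate of some point of $Z(H)$ is not a unit at some place above $p$.
\end{itemize}
Following Zannier \cite{Za}, we say that $X$ has the \emph{property PB} if its preimage under every isogeny of $\Gm^n$ is geometrically irreducible. A matrix $A\in\Z^{n\times k}$ defines a monomial map $\tg\mapsto\tg^A$ from $\Gm^k$ to $\Gm^n$, whose image we denote by $H_A$. A statement holds for \emph{almost all} $A$ if it fails for only $o(D^{nk})$ of the matrices with entries bounded by $D$ in absolute value.

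\begin{theorem}\label{main}
Let $X\subset \Gm^n$ be a geometrically irreducible subvariety of codimension $k$ over a number field $K$, with $0<k<n$. For almost all $A\in\Z^{n\times k}$:
\begin{enumerate}
\item\label{main1} the intersection $X\cap H_A$ is finite and nonempty, and it is transversal at every point of $Z(H_A)$;
\item\label{main2} if $X$ has the property PB and $P(H_A)$ contains at least two primes, then $Z(H_A)$ is a single orbit of $\Gal(\Qb/K)$.
\end{enumerate}
\end{theorem}

The substance lies in \eqref{main2}. The property PB cannot be omitted there.

\begin{example}\label{exPB}
The curve $x_1=(x_2+6)^2$ in $\Gm^2$ is geometrically irreducible. If $a_1,a_2$ are coprime positive integers with $a_1$ even and $a_1\ne 2a_2$, then
$$
t^{a_1}-(t^{a_2}+6)^2=(t^{a_1/2}-t^{a_2}-6)(t^{a_1/2}+t^{a_2}+6).
$$
Thus, for a set of exponents of positive density, $P(H_A)=\{2,3\}$ and $Z(H_A)$ has at least two orbits.
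\end{example}

For the systems \eqref{eq:system}, the hypotheses can be ensured by looking at the coefficients.

\begin{corollary}\label{systems}
Let the $\gamma_{i,j}$ be nonzero pairwise coprime integers, with $|\gamma_{1,j}|\ge2$ for $j=0,\dots,N$. For almost all families of exponents $(\ag_{i,j})$ generating $\Z^k$, the non-torsion solutions of \eqref{eq:system} in $(\Qb^\times)^k$ are simple and form a single orbit of $\Gal(\Qb/\Q)$.
\end{corollary}

This applies, for instance, to the system $2+3\tg^{\ag_1}+5\tg^{\ag_2}=1+\tg^{\ag_3}+\tg^{\ag_4}=0$ in two unknowns.

For an arbitrary variety, the condition on $P(H_A)$ can always be achieved by a translation. Given a finite place $v$, let $\Trop_v(X)\subset\R^n$ be the closure of the set of valuation vectors of the points of $X$. It is a polyhedral set of dimension $r<n$.

\begin{corollary}\label{translates}
Suppose that $X$ has the property PB. Let $\gamma\in\Gm^n(K)$ be such that $v(\gamma)\notin\Trop_v(X)$ for two finite places $v$ of different residue characteristics. Then, for almost all $A$, the scheme $X\cap\gamma H_A$ is reduced and irreducible over $K$.
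\end{corollary}

This is a form of Hilbert's irreducibility theorem in which one explicit specialization $\gamma$ serves simultaneously for almost all the covers $X\to\Gm^n/H_A$, whose degrees are unbounded.

Theorem \ref{main}\eqref{main2} does not cover the case when all the intersection points have unit coordinates, which includes the systems with coefficients $\pm1$. When $P(H_A)$ is a single prime, we obtain the optimal order of growth for the degrees of the points, but not the uniqueness of the orbit. Our results are not effective.

The proof has two parts. When the subtori approach a sufficiently general real direction, all the Galois orbits in $Z(H)$ become equidistributed for one and the same measure, and this remains true on the Kummer covers of $X$ to which they lift. On the other hand, a point that is not a unit at a finite place is so ramified there that its local conjugates make up a positive proportion of $Z(H)$. Comparing the two facts forces the relative size of each orbit to tend to an element of $\Z[1/p]$, for every $p\in P(H)$.

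In \S\ref{sec:results} we discuss earlier work and state the two results on real directions, Theorems~\ref{transversal} and~\ref{orbits}. They are proved in \S\ref{sec:transversal} and \S\ref{sec:orbits}. We deduce Theorem~\ref{main} in \S\ref{sec:main}, and its corollaries in \S\ref{sec:systems}.

\section{Intersections with subtori of complementary dimension}\label{sec:results}

The variety $X$ and the field $K$ are fixed from now on. For a subtorus $H\subset\Gm^n$, let $V_H\subset\R^n$ be the span of its cocharacters, $H^\perp\subset\Z^n$ the lattice of characters that are trivial on $H$, and $\Delta(H)$ the covolume of $H^\perp$. The degree of $H$ in $(\PP^1)^n$ agrees with $\Delta(H)$ up to factors bounded in terms of $n$. We denote by $\Gr$ the Grassmannian of $k$-dimensional subspaces of $\R^n$, with its invariant measure.

The absolute value $|\cdot|_v$ attached to a place extends a standard one on $\Q$, and $\log|x|_v=(\log|x_1|_v,\dots,\log|x_n|_v)$. This vector lies in $V_H$ when $x\in H$. A sequence of points of a variety is \emph{generic} if each proper closed subset contains only finitely many of its terms.

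For $k=1$ the variety $X$ is a hypersurface, and the basic result is due to Schinzel. We quote the special case that is relevant here, see also \cite[\S2]{AS}. A Laurent polynomial $F$ is \emph{self-inversive} if $F(x^{-1})/F(x)$ is a monomial.

\begin{theorem}[\cite{Sch69}]\label{schinzel}
Let $F\in\Q[x_1^{\pm1},\dots,x_n^{\pm1}]$ be not self-inversive, and suppose that its pullback under every isogeny is irreducible. For all $\ag\in\Z^n$ outside a finite union of hyperplanes, the non-cyclotomic part of $F(t^{\ag})$ is irreducible.
\end{theorem}

Schinzel \cite{Sch65} conjectured that the first hypothesis is superfluous. Multiple roots were studied by Amoroso, Sombra and Zannier \cite{ASZ}. They showed that the exponents for which $\gamma_0+\sum_j\gamma_jt^{a_j}$ has a multiple non-cyclotomic root lie in finitely many proper subspaces. Tangencies of plane curves with subgroups were also studied by March\'e and Maurin \cite{MM}.

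Schinzel's method compares the terms in two factorizations of $f(t)f(t^{-1})$, and so it is tied to a single equation. Eliminating variables from \eqref{eq:system} does not help, because it destroys sparsity. For $k\ge2$, the closest results that we know are of three kinds.
\begin{itemize}
\item The toric Bertini theorems of Zannier \cite{Za} and of Fuchs, Mantova and Zannier \cite{FMZ} give the geometric irreducibility of intersections of positive dimension. Amoroso and Sombra \cite{AS} derived from them a function field analogue of Schinzel's conjecture.
\item Esterov \cite{Es} studied the Galois groups of sparse systems with fixed exponents and indeterminate coefficients.
\item The height bounds of Bombieri, Masser and Zannier \cite{BMZ} and of Habegger \cite{Ha} give lower bounds for the degrees of intersection points, when combined with the Lehmer-type estimates of Amoroso and David \cite{AD}. These estimates lose logarithmic factors, and so they do not bound the number of orbits.
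\end{itemize}

We shall work with subtori whose direction is close to a given real subspace.

\begin{theorem}\label{transversal}
There is a subset $\cG\subset\Gr$ of full measure with the following property. If $V\in\cG$ and $H$ is a $k$-dimensional subtorus with $V_H$ sufficiently close to $V$, then $X\cap H$ is finite and nonempty, and it is transversal at every point of $Z(H)$.
\end{theorem}

\begin{theorem}\label{orbits}
There is a finite set $\cT$ of subtori of dimension $r+1$ with the following property. Let $V\in\cG$ and $Q\ge1$. There are a neighborhood $\mathcal U$ of $V$ and a constant $c>0$ such that the following holds for each $k$-dimensional subtorus $H$ with $V_H\in\mathcal U$ and such that
\begin{equation}\label{eq:Q}
H\cap T\ \text{ has at most $Q$ connected components for every } T\in\cT.
\end{equation}
\begin{enumerate}
\item\label{orb1} If $P(H)\neq\emptyset$, then every point of $Z(H)$ has degree at least $c\,\Delta(H)$ over $K$.
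\item\label{orb2} If $\#P(H)\ge2$ and $X$ has the property PB, then $Z(H)$ is a single orbit of $\Gal(\Qb/K)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By B\'ezout's theorem, the bound in \eqref{orb1} is optimal up to the constant, and it implies that the number of orbits is bounded. For $k=1$ the condition \eqref{eq:Q} is empty. In that case Theorem~\ref{orbits} applies to fewer exponents than Theorem~\ref{schinzel}, but it allows self-inversive polynomials and arbitrary number fields.
\end{remark}

We now state the results on which the proofs rest. The first combines the fundamental inequality and the equidistribution theorem of Yuan and Zhang, which extend earlier results of Zhang, Szpiro--Ullmo--Zhang, Chambert-Loir and Yuan.

\begin{theorem}[{\cite[Theorems 5.3.3 and 5.4.3]{YZ}}]\label{YZ}
Let $Y$ be a geometrically irreducible quasi-projective variety of dimension $s$ over a number field $L$. Let $\overline M$ be a nef adelic line bundle on $Y$ with geometric degree $M^s>0$, and let $(y_i)$ be a generic sequence in $Y(\Qb)$ with $\h_{\overline M}(y_i)\to0$.

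Then $\overline M^{s+1}=0$. Moreover, for each place $v$ of $L$, the Galois orbits of the $y_i$ over $L$ equidistribute in the analytic space $Y_v^{\an}$ towards the probability measure $c_1(\overline M)_v^s/M^s$.
\end{theorem}

Here equidistribution is tested on continuous functions with compact support.

Next let $v$ be a $p$-adic valuation of $\Qb$ with $v(p)=1$, and let $Y\subset\Gm^l$ be an irreducible closed subvariety of dimension $r$ over $\Qb$. The set $\Trop_v(Y)\subset \R^l$ consists of the vectors $(\eta(x_1),\dots,\eta(x_l))$, where $\eta$ runs over the real semivaluations of $\Qb[Y]$ extending $v$. It is the image of a proper continuous map $\trop$ defined on the Berkovich space of $Y$. It is also the support of a finite rational polyhedral complex of pure dimension $r$, whose facets $\sigma$ carry positive integral multiplicities $m(\sigma)$, see \cite{Gu}.

Let $M_\sigma$ be the lattice of rank $r$ formed by the restrictions to $\sigma$ of the integral linear forms, modulo constants. We need two formulas.
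\begin{itemize}
\item[(T1)] (\cite{ST}, \cite[Theorem 13.17]{Gu}.) Suppose that $r$ of the coordinates define a generically finite map $Y\to\Gm^r$ of degree $d$, and let $u\in\R^r$ lie in no rational affine hyperplane. Then
$d=\sum_\sigma m(\sigma)[M_\sigma:\Z^r]$,
the sum being over the facets whose projection contains $u$.
\item[(T2)] (\cite[Theorem 1.1 and \S5]{OP}.) Let $H$ be a subtorus of codimension $r$. Every isolated point $w$ of $\Trop_v(Y)\cap V_H$ is the valuation vector of a point of $Y\cap H$. If $w$ is in the relative interior of a facet $\sigma$, then the number of such points, counted with intersection multiplicities, is $m(\sigma)[M_\sigma:H^\perp]$.
\end{itemize}
In these indices, $\Z^r$ and $H^\perp$ stand for their images in $M_\sigma$.

\section{Proof of Theorem \ref{transversal}}\label{sec:transversal}

We begin with an elementary form of the bounded height theorem, which suffices for general directions.

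\begin{lemma}\label{fan}
There are a finite set $\cS$ of rational subspaces of $\R^n$ of dimension at most $r$, and numbers $c_v\ge0$ indexed by the places of $K$ and almost all zero, such that
$$
\min_{S\in\cS}\dist(\log|x|_v,S)\le c_v\qquad\text{for all } v \text{ and all } x\in X(\overline K_v).
$$
\end{lemma}

\begin{proof}
For each $I\subset\{1,\dots,n\}$ of cardinality $r+1$, choose a nonzero polynomial $F_I$ over $K$ in the variables indexed by $I$ that vanishes on $X$. At the point $x$, the two largest terms of $F_I$ have the same absolute value if $v$ is finite, and the same up to a bounded factor otherwise. Hence there is a nonzero difference $m_I$ of two exponents of $F_I$ with
$|\langle m_I,\log|x|_v\rangle|\le c'_v$,
where $c_v'$ is independent of $x$ and vanishes for almost all $v$.

The space $S=\bigcap_I m_I^\perp$ has dimension at most $r$. Otherwise it would project onto one of the coordinate spaces $\R^I$, which is impossible because $m_I$ is supported on $I$. There are finitely many possible families $(m_I)_I$, and the lemma follows.
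\end{proof}

\begin{lemma}\label{bounded}
Let $V\in\Gr$ satisfy $V\cap S=0$ for all $S\in\cS$. There is a constant $C$ such that, whenever $V_H$ is close enough to $V$,
\begin{enumerate}
\item\label{b1} $\|\log|x|_v\|\le Cc_v$ for all $v$ and all $x\in(X\cap H)(\overline K_v)$;
\item\label{b2} $1\le\#(X\cap H)(\Qb)\le C\Delta(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V_H$ near $V$ we have $\|u\|\le C(\dist(u,S)+\dist(u,V_H))$ for all $u\in\R^n$ and $S\in\cS$. By Lemma~\ref{fan}, every $x\in X(\overline K_v)$ then satisfies
$$
\|\log|x|_v\|\le C\big(c_v+\dist(\log|x|_v,V_H)\big).
$$
This gives \eqref{b1}. At an infinite place, it shows that the map $X(\C)\to(\Gm^n/H)(\C)$ is proper. Its fibers are compact affine varieties, hence finite. Both sides have dimension $r$, so the image is dense as well as closed. Thus $X\cap H$ is finite and nonempty, and the upper bound in \eqref{b2} follows from B\'ezout's theorem.
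\end{proof}

As in \cite{Ha}, we pass from homomorphisms of tori to real matrices. For $b\in\R^n$, let $\overline D_b$ be the trivial line bundle on $\Gm^n$ with the metric given at each place by
$$
-\log\|1(x)\|_v=|\langle b,\log|x|_v\rangle|.
$$
If $b\in\Z^n$, this is the pullback under $x\mapsto x^b$ of the divisor $[0]+[\infty]$ of $\PP^1$ with its canonical metric, which is nef. If $b\in\Q^n$, it is a positive rational multiple of such a pullback.

The functions defining $\overline D_b$ and $\overline D_{b'}$ differ by at most $\|b-b'\|\,\|\log|x|_v\|$. Hence $b\mapsto\overline D_b$ is continuous for the boundary topology of \cite{YZ}, and $\overline D_b$ is a nef adelic line bundle for every real $b$. Up to normalization, its height function is
$$
\h_b(x)=\sum_{v}\frac{[L_v:\Q_v]}{[L:\Q]}\,|\langle b,\log|x|_v\rangle|\qquad\text{for } x\in\Gm^n(L).
$$

Let $Y\subset X_{\Qb}$ be an irreducible subvariety of dimension $s$. Working over a field of definition, we consider the geometric and arithmetic intersection numbers
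$$
d_Y(b_1,\dots,b_s)=(D_{b_1}\cdots D_{b_s})|_Y,\qquad
e_Y(b_1,\dots,b_{s+1})=(\overline D_{b_1}\cdots\overline D_{b_{s+1}})|_Y .
$$
They are nonnegative and continuous. If $Y$ is a point $y$, then $d_Y=1$ and $e_Y(b)$ is a positive multiple of $\h_b(y)$.

\begin{lemma}\label{ae}
The function $d_Y$ is positive almost everywhere. So is $e_Y$, unless $Y$ is a torsion coset.
\end{lemma}

\begin{proof}
We have $\overline D_{\lambda b}=|\lambda|\overline D_b$ for $\lambda\in\Q$. For $b,b'\in\Z^n$, the difference $\overline D_b+\overline D_{b'}-\overline D_{b+b'}$ comes from an effective arithmetic divisor supported on the boundary of a toric compactification. Its intersection with nef classes on $Y$ is therefore nonnegative. By continuity, $d_Y$ and $e_Y$ are seminorms in each of their arguments.

A continuous function that is a seminorm in each argument is either identically zero or positive almost everywhere. Indeed, suppose that it is positive at $(a_1,a_2,\dots)$. By induction on the number of arguments, it is positive at $(a_1,b_2,\dots)$ for almost all $(b_2,\dots)$. For each such tuple, it vanishes only when the first argument lies in a proper subspace.

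Finally, the sum of the $\overline D_b$ over the standard basis of $\Z^n$ is an ample line bundle on $(\PP^1)^n$ with its canonical metric. The degree of $Y$ for this bundle is positive. By Zhang's theorem \cite[\S\S5--6]{Zh}, so is its height if $Y$ is not a torsion coset. Expanding by multilinearity, we see that $d_Y$, and in the latter case also $e_Y$, is not identically zero.
\end{proof}

Fix an embedding $\Qb\subset\C$. We define $\cG$ as the set of $V\in\Gr$ whose orthogonal complement has a basis $\beta_1,\dots,\beta_r$ such that:
\begin{itemize}
\item[(G1)] $V\cap S=0$ for every rational subspace $S$ of dimension at most $r$;
\item[(G2)] for every irreducible $Y\subset X_{\Qb}$ of dimension $s$ we have $d_Y(\beta_1,\dots,\beta_s)>0$, and also $e_Y(\beta_1,\dots,\beta_{s+1})>0$ if $s<r$ and $Y$ is not a torsion coset;
\item[(G3)] the form $\omega_\beta=\bigwedge_{j=1}^r\big(\sum_l\beta_{j,l}\,dx_l/x_l\big)$ does not vanish identically on the smooth locus of $X(\C)$.
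\end{itemize}
These are countably many conditions. Each of them holds for almost all $(\beta_1,\dots,\beta_r)$, by Lemma~\ref{ae} in the case of (G2). Hence $\cG$ has full measure. For $V\in\cG$ we fix such a basis and put
$$
\overline M=\overline D_{\beta_1}+\dots+\overline D_{\beta_r}.
$$

\begin{proposition}\label{generic}
Let $V\in\cG$, let $(H_i)$ be a sequence of subtori with $V_{H_i}\to V$, and let $x_i\in Z(H_i)$. Then $(x_i)$ is generic in $X$ and $\h_{\overline M}(x_i)\to0$.
\end{proposition}

\begin{proof}
Let $\beta_j^{(i)}$ be the projection of $\beta_j$ to the orthogonal complement of $V_{H_i}$, so that $\beta_j^{(i)}\to\beta_j$. This vector is orthogonal to $\log|x_i|_v$ at every place. Lemma~\ref{bounded}\eqref{b1} then gives
$\h_{\beta_j}(x_i)=O(\|\beta_j-\beta_j^{(i)}\|)$,
and so $\h_{\overline M}(x_i)\to0$.

Suppose that the sequence is not generic. Then a subsequence is generic in an irreducible subvariety $Y$ of dimension $s<r$.

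If $Y$ is a torsion translate of a subtorus $T$, then (G1) gives $V_T\cap V_{H_i}=0$ for large $i$. Hence $T\cap H_i$ is finite and $x_i$ is torsion, which is false. Otherwise, (G2) gives $(M|_Y)^s>0$ and $(\overline M|_Y)^{s+1}>0$. This contradicts Theorem~\ref{YZ}, or simply the smallness of the heights when $s=0$.
\end{proof}

We can now prove Theorem~\ref{transversal}. In view of Lemma~\ref{bounded}, only transversality remains. If it fails, there are subtori $H_i$ with $V_{H_i}\to V$ and points $x_i\in Z(H_i)$ at which the intersection is not transversal.

By Proposition~\ref{generic}, these points eventually lie in the smooth locus $X^{\rm sm}$. By Theorem~\ref{YZ}, their conjugates over $K$ equidistribute in $X^{\rm sm}(\C)$ towards a probability measure $\mu$ proportional to $(dd^cg)^r$, where
$$
g=\sum_{j=1}^r|\langle\beta_j,\log|x|\rangle|.
$$
The form $\omega_{\beta^{(i)}}$ vanishes at all the conjugates of $x_i$, and it tends to $\omega_\beta$ locally uniformly. So $\mu$ is supported on the zero set of $\omega_\beta$, which is a proper analytic subset by (G3). But $g$ is continuous and plurisubharmonic, and therefore $(dd^cg)^r$ gives no mass to such a subset \cite{BT}. This contradiction proves the theorem.

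\section{Proof of Theorem \ref{orbits}}\label{sec:orbits}

For each of the finitely many finite places $v$ with $c_v>0$, fix a polyhedral structure on $\Trop_v(X)$. Let $\cT$ be the set of subtori $T$ of dimension $r+1$ such that $V_T$ is the linear span of one of the resulting facets. The theorem is a consequence of the following statement.

\begin{proposition}\label{key}
Let $V\in\cG$ and let $p$ be a prime. Let $(H_i)$ be a sequence of subtori satisfying \eqref{eq:Q}, with $V_{H_i}\to V$ and $p\in P(H_i)$ for all $i$. Let $\Omega_i\subset Z(H_i)$ be a Galois orbit over $K$. Then, along a subsequence,
\begin{enumerate}
\item\label{key1} $\#\Omega_i/\Delta(H_i)$ is bounded away from zero;
\item\label{key2} if $X$ has the property PB, then $\#\Omega_i/\#Z(H_i)$ tends to a positive element of $\Z[1/p]$.
\end{enumerate}
\end{proposition}

Let us first derive Theorem~\ref{orbits}. By Lemma~\ref{bounded}\eqref{b1}, for $V_H$ near $V$ the set $P(H)$ is contained in a fixed finite set of primes. If part~\eqref{orb1} of the theorem failed, we would obtain a sequence contradicting Proposition~\ref{key}\eqref{key1}.

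If part~\eqref{orb2} failed, we would obtain a sequence $(H_i)$, two distinct primes $p,p'$ lying in every $P(H_i)$, and orbits $\Omega_i$ such that $\#\Omega_i/\#Z(H_i)$ tends to some $\theta\le1/2$. By Proposition~\ref{key}\eqref{key2}, $\theta$ would be a positive element of $\Z[1/p]\cap\Z[1/p']=\Z$, which is absurd.

For the proposition we need a chart in which the tropical variety has multiplicity one.

\begin{lemma}\label{chart}
Let $v$ be a $p$-adic valuation of $\Qb$. Let $w\in\Trop_v(X)$ have $r$ coordinates that, together with $1$, are linearly independent over $\Q$. There are a dense open subset $X'\subset X_{\Qb}$, a closed embedding $(x,g)\colon X'\to\Gm^{n}\times\Gm^m$ extending the given coordinates, and a point $w'\in\Trop_v(X')$ above $w$ such that
\begin{enumerate}
\item\label{ch1} $w'$ lies in the relative interior of a facet $\sigma'$ with $m(\sigma')=1$;
\item\label{ch2} $w'$ comes from exactly one semivaluation $\eta$, which is a valuation of $\Qb(X)$ with residue field $\Fb_p$.
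\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_r)$ be the coordinates in question, and $u\in\R^r$ the corresponding part of $w$. Consider a semivaluation, on $X$ or on an affine open subset, that extends $v$ and takes the value $u$ on $y$. The terms of a nonzero polynomial in $y$ have distinct values, and so no such polynomial lies in its kernel. It follows that $y$ is a transcendence basis of $F=\Qb(X)$ and that this kernel is zero. The semivaluation is thus a valuation of $F$, extending a monomial valuation $\eta_0$ of $F_0=\Qb(y)$.

The valuation $\eta_0$ has value group $\Q\oplus\bigoplus_j\Z u_j$ and residue field $\Fb_p$. Let $\eta_1,\dots,\eta_s$ be its extensions to $F$, and $e_1,\dots,e_s$ their ramification indices. Their residue fields are all $\Fb_p$. By the generalized stability theorem \cite[Theorem 1.1]{Ku}, the valued field $F_0$ is defectless, that is,
\begin{equation}\label{eq:defectless}
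e_1+\dots+e_s=[F:F_0].
\end{equation}

Choose $g_2,\dots,g_m\in F^\times$ whose values generate each of the groups $\eta_l(F^\times)/\Q$ and distinguish the $\eta_l$ from one another. Choose a nonzero regular function $g_1$ on $X$ such that these are units on $X'=\{g_1\neq0\}$. Then $(x,g)$ is a closed embedding of $X'$, and the points of $\Trop_v(X')$ above $u$ are the $s$ distinct points $w'_l=\eta_l(x,g)$.

No $w'_l$ lies in a rational affine subspace of dimension less than $r$. So $w'_l$ is in the relative interior of a facet $\sigma_l$, and evaluation at $w'_l$ identifies $M_{\sigma_l}$ with $\eta_l(F^\times)/\Q$. In particular $[M_{\sigma_l}:\Z^r]=e_l$, and (T1) reads
$\sum_lm(\sigma_l)e_l=[F:F_0]$.
Comparing with \eqref{eq:defectless} gives $m(\sigma_l)=1$ for all $l$. We take for $w'$ one of the $w'_l$ lying above $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $Z_i=Z(H_i)$. We pass to subsequences freely, and all statements are meant for $i$ large.

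\medskip
\noindent\emph{Step 1: a limit point.}
There are finitely many places of $K$ above $p$, and $Z_i$ is stable under $\Gal(\Qb/K)$. So we may fix a valuation $v$ of $\Qb$ above $p$ and points $x_i\in Z_i$ with $v(x_i)\ne0$. By Lemma~\ref{bounded}\eqref{b1}, $c_v>0$ and the vectors $v(x_i)$ are bounded. We may assume that they lie in a fixed facet $\sigma$ of $\Trop_v(X)$ and converge to a point $w\in\sigma\cap V$.

The linear span of $\sigma$ meets every $V_{H_i}$ nontrivially, and hence also $V$. By (G1) it has dimension $r+1$, so it equals $V_T$ for some $T\in\cT$. Consequently the affine span of $\sigma$ does not contain the origin, and $w\neq0$.

By (G1) again, $w$ lies in no rational linear subspace of dimension at most $r$. Thus its coordinates span a $\Q$-vector space of dimension at least $r+1$, and Lemma~\ref{chart} applies. Let $X'$, $w'$, $\sigma'$ and $\eta$ be as in that lemma. The affine spans of $\sigma'$ and $\sigma$ are the smallest rational affine subspaces containing $w'$ and $w$, so the first projects isomorphically onto the second.

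\medskip
\noindent\emph{Step 2: a cluster of highly ramified points.}
Let $L\supset K$ be a number field over which $X'$ and its embedding are defined. Let $\Lambda$ be the group of affine functions on $\sigma'$ generated by the $n+m$ coordinates and by the constants in $\Gamma=v(L^\times)$. The constants that are integral combinations of the coordinates form a cyclic subgroup of $\Q$, and we enlarge $L$ so that $\Gamma$ contains it. Then $\Lambda$ is free of rank $r+1$ and $\Lambda/\Gamma=M_{\sigma'}$. For each $s\in\Lambda$ choose a monomial $\psi_s$ in $x$ and $g$, with coefficient in $L^\times$, such that
\begin{equation}\label{eq:psi}
v\circ\psi_s=s\circ\trop\qquad\text{above }\sigma'.
\end{equation}

Let $\lambda\colon\Z^n\to\Lambda$ be the restriction map, and put $R_i=\lambda(H_i^\perp)$. The kernel of $\lambda$ is $T^\perp$. So its image $\Lambda_0$ is the character group of $T$, and it has finite index in $\Lambda$.

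By (G1), the direction of $\sigma$ is complementary to $V$. Hence $V_{H_i}\times\R^m$ meets the affine span of $\sigma'$ in a single point $w'_i$, which is rational, and $w_i'\to w'$. Choose a compact neighborhood $U$ of $w'$ in $\R^{n+m}$ that meets $\Trop_v(X')$ only in the relative interior of $\sigma'$, and set
$$
C_i=\{x\in(X'\cap H_i)(\Qb)\mid\trop(x)\in U\}.
$$
All the points of $C_i$ lie above $w'_i$. They are not torsion, because $0\notin\sigma$, and so they have multiplicity one by Theorem~\ref{transversal}. Applying (T2) to $H_i\times\Gm^m$ we get
\begin{equation}\label{eq:count}
\#C_i=[\Lambda:\Gamma+R_i].
\end{equation}
This index is the absolute value of the determinant of the pairing between $H_i^\perp$ and a fixed lattice in the direction of $\sigma$. Hence $\#C_i/\Delta(H_i)$ has a positive limit.

The kernel of the evaluation map ${\rm ev}_i\colon\Lambda\to\Q$ at $w'_i$ is the saturation of $R_i$. Put
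$$
\tau_i=\#(\Lambda/R_i)_{\rm tors},\qquad\nu_i=[{\rm ev}_i(\Lambda):\Gamma].
$$
Then \eqref{eq:count} becomes $\#C_i=\tau_i\nu_i$. The quotient $\Lambda_0/R_i$ is the character group of $H_i\cap T$, so its torsion has order at most $Q$ by \eqref{eq:Q}. Therefore $\tau_i\le Q\,[\Lambda:\Lambda_0]$, and we may assume that $\tau_i=\tau$ is constant. Together with Lemma~\ref{bounded}\eqref{b2}, this gives
\begin{equation}\label{eq:sizes}
\#C_i=\tau\nu_i\qquad\text{and}\qquad\nu_i\asymp\#Z_i\asymp\Delta(H_i).
\end{equation}

Let $G_v\subset\Gal(\Qb/L)$ be the decomposition group of $v$. It acts on $C_i$, and the orbit of a point $x$ has $[L_v(x):L_v]$ elements. By \eqref{eq:psi}, the value group of $L(x)$ contains ${\rm ev}_i(\Lambda)$, so the ramification index of $L_v(x)/L_v$ is a multiple of $\nu_i$. Hence
\begin{equation}\label{eq:div}
\text{$\nu_i$ divides the cardinality of every $G_v$-stable subset of $C_i$.}
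\end{equation}
This is a multivariate form of Dumas's criterion \cite{Du}.

\medskip
\noindent\emph{Step 3: every orbit meets the cluster.}
Let $\rho$ be a continuous function on $\R^{n+m}$ that is supported in the interior of $U$ and equals $1$ near $w'$. Then $\rho\circ\trop$ is continuous with compact support on $(X')_v^{\an}$, and its restriction to $Z_i\cap X'$ is the characteristic function of $C_i$.

By Proposition~\ref{generic} and Theorem~\ref{YZ}, there is a number $\alpha$ such that
\begin{equation}\label{eq:alpha}
\frac{\#(O_i\cap C_i)}{\#O_i}\longrightarrow\alpha
\end{equation}
for \emph{every} sequence of Galois orbits $O_i\subset Z_i$ over $L$. Choosing orbits that meet $C_i$, we deduce from \eqref{eq:sizes} and \eqref{eq:div} that $\alpha>0$.

Since the sequence of orbits is arbitrary, the convergence in \eqref{eq:alpha} is uniform over all the orbits in $Z_i$. Thus each of them meets $C_i$, and so has at least $\nu_i$ elements. This proves \eqref{key1}.

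By uniformity, \eqref{eq:alpha} also holds for nonempty unions of orbits, and in particular for $\Omega_i$ and $Z_i$. It follows that
\begin{equation}\label{eq:proportion}
\frac{\#\Omega_i}{\#Z_i}-\frac{\#(\Omega_i\cap C_i)}{\tau\nu_i}\longrightarrow0.
\end{equation}

\medskip
\noindent\emph{Step 4: splitting the cluster on a Kummer cover.}
Assume now that $X$ has the property PB, and write $\tau=qp^a$ with $p\nmid q$. We shall show that
\begin{equation}\label{eq:goal}
q\nu_i\ \text{ divides }\ \#(\Omega_i\cap C_i).
\end{equation}
The second fraction in \eqref{eq:proportion} then belongs to $\{p^{-a},2p^{-a},\dots,1\}$, which proves \eqref{key2}.

Let $b_1^{(i)},\dots,b_r^{(i)}$ be a basis of $H_i^\perp$. We may assume that $b_j^{(i)}\equiv b_j\pmod q$, where $b_1,\dots,b_r$ is one of these bases. As the $b_j$ are part of a basis of $\Z^n$, the group
$$
\{(x,z)\in\Gm^n\times\Gm^r\mid z_j^q=x^{b_j}\text{ for }j=1,\dots,r\}
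$$
is a torus, and its projection to $\Gm^n$ is an isogeny with kernel $\mu_q^r$. By PB, the preimage $\widetilde X$ of $X'$ is geometrically irreducible. Each point $x\in X'\cap H_i$ lifts to the point
$$
\widetilde x=\big(x,\;x^{(b_1-b_1^{(i)})/q},\dots,x^{(b_r-b_r^{(i)})/q}\big)\in\widetilde X,
$$
and this lifting commutes with the Galois action.

Consider the group
$$
E=\Big\{c\in(\Z/q\Z)^r\ \Big|\ \sum_jc_j\lambda(b_j)\in q\Lambda\Big\}.
$$
The map $c\mapsto q^{-1}\sum_jc_j\lambda(b_j^{(i)})$ identifies $E$ with the $q$-torsion of $\Lambda/R_i$. Hence $\#E=q$. For each $c\in E$ choose a representative in $\Z^r$ and put
$$
s_c=\frac1q\sum_jc_j\lambda(b_j)\in\Lambda,\qquad u_c=\frac{z^c}{\psi_{s_c}}.
$$
The function $u_c$ is a unit on $\widetilde X$ that does not depend on $i$. Its $q$-th power is a unit on $X'$, and $\eta(u_c^q)=0$.

Since the residue field of $\eta$ is $\Fb_p$, we can multiply $u_c$ by a root of unity of order prime to $p$ so that $\eta(u_c^q-1)>0$. We adjoin to $L$ these roots of unity, as well as $\mu_q$. This extension is unramified at $v$. So it does not change $\Lambda$, $\tau$ or $\nu_i$, and Steps 2 and 3 remain valid for the new field.

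The map $\trop$ is proper, and its fiber above $w'$ is the single point defined by $\eta$. Shrinking $U$ and the support of $\rho$, we may therefore assume that $|u_c^q-1|_v<1$ on $\trop^{-1}(U)$ for all $c\in E$. As $p\nmid q$, at each point of $\widetilde X_v^{\an}$ above $U$ there is, for each $c$, a unique $\zeta_c\in\mu_q$ with $|u_c-\zeta_c|_v<1$. We call
$$
\kappa=(\zeta_c)_{c\in E}\in\mu_q^E
$$
the \emph{label} of the point. The label is locally constant above $U$. So the function $\rho_\kappa$ that equals $\rho\circ\trop$ at the points with label $\kappa$, and vanishes elsewhere, is continuous with compact support on $\widetilde X_v^{\an}$.

A deck transformation $\delta\in\mu_q^r$ multiplies $u_c$ by $\delta^c$, and so it multiplies the label by $(\delta^c)_{c\in E}$. Thus $\mu_q^r$ acts on the set of labels through a free action of the dual group of $E$, and all its orbits have exactly $q$ elements.

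Let $O_i\subset Z_i$ be any sequence of Galois orbits over $L$, and let $n_i(\kappa)$ be the number of $x\in O_i\cap C_i$ whose lift has label $\kappa$. The pullback of $\overline M$ to $\widetilde X$ is nef and has positive degree. By Proposition~\ref{generic}, Theorem~\ref{YZ} applies to it, both for the lifted orbits $\widetilde O_i$ and for their translates $\delta\widetilde O_i$. These two sequences have the same limit measure. Testing against the functions $\rho_\kappa$ and using \eqref{eq:sizes}, we get
$$
n_i(\delta\kappa)-n_i(\kappa)=o(\#O_i)=o(\nu_i)\qquad\text{for all }\delta\text{ and }\kappa.
$$

But $G_v$ preserves the labels, so both numbers are multiples of $\nu_i$ by \eqref{eq:div}. They are therefore equal. Summing over the labels, we conclude that $q\nu_i$ divides $\#(O_i\cap C_i)$. Since the sequence $(O_i)$ was arbitrary, this holds for all the orbits in $Z_i$ when $i$ is large. As $\Omega_i$ is a union of such orbits, \eqref{eq:goal} follows.
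\end{proof}

\begin{remark}
The second prime is needed only to remove the factor $p^a$. A Kummer cover of degree $p$ can be wildly ramified above $\eta$, in which case it does not split the cluster.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The matrices of rank less than $k$ have density zero, and we discard them.

\begin{lemma}\label{sieve}
The upper density of the set of $A\in\Z^{n\times k}$ for which $H_A$ does not satisfy \eqref{eq:Q} tends to zero as $Q\to\infty$.
\end{lemma}

\begin{proof}
For $k=1$ there is nothing to prove. Let $k\ge2$ and $T\in\cT$, and let $B\in\Z^{(k-1)\times n}$ be a matrix whose rows form a basis of $T^\perp$. The group $H_A\cap T$ is the image of $\{\tg\in\Gm^k\mid\tg^{BA}=1\}$. When $BA$ has rank $k-1$, which holds for almost all $A$, the number of components of the latter group is the greatest common divisor of the maximal minors of $BA$.

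The linear map $A\mapsto BA$ is surjective, so two of these minors, say $m_1$ and $m_2$, are coprime as polynomials in the entries of $A$. By Ekedahl's sieve \cite[Lemma 5.1]{Po}, the upper density of the $A$ for which $m_1(A)$ and $m_2(A)$ have a common prime factor larger than $y$ tends to zero as $y\to\infty$. For each of the primes $\ell\le y$, the density of the $A$ with $\ell^j\mid m_1(A)$ tends to zero as $j\to\infty$. Since $\cT$ is finite, the lemma follows.
\end{proof}

Suppose that Theorem~\ref{main} fails on a set of positive upper density. By Lemma~\ref{sieve}, there is $Q$ such that it fails on a set $\cB$ of positive upper density on which \eqref{eq:Q} holds. Along a suitable sequence of values of $D$, the measures
$$
D^{-nk}\sum_{A\in\cB\cap[-D,D]^{nk}}\delta_{A/D}
$$
converge to a nonzero measure on $[-1,1]^{nk}$ that is bounded above by the Lebesgue measure. Its support has positive Lebesgue measure, and so it contains a real matrix of rank $k$ whose image $V$ lies in $\cG$. There are then matrices $A\in\cB$ with $V_{H_A}$ arbitrarily close to $V$. This contradicts Theorem~\ref{transversal} or Theorem~\ref{orbits}\eqref{orb2}, and the proof is complete.

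\section{Translates and sparse systems}\label{sec:systems}

\begin{proof}[Proof of Corollary \ref{translates}]
We apply Theorem~\ref{main} to $\gamma^{-1}X$, which also has the property PB. At each of the two given places, this variety has no point with all coordinates units. In particular it has no torsion points, and both residue characteristics belong to $P(H_A)$ as soon as the intersection is nonempty. So, for almost all $A$, the intersection $\gamma^{-1}X\cap H_A$ is transversal and consists of one Galois orbit. We conclude by translating by $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{systems}]
Put $n=kN$, and let $X\subset\Gm^n$ be the product of the $k$ hyperplanes
$$
\gamma_{i,0}+\gamma_{i,1}x_{i,1}+\dots+\gamma_{i,N}x_{i,N}=0.
$$
Its preimage under the $q$-th power map is a product of Fermat hypersurfaces with at least three terms, and so it is geometrically irreducible. Every isogeny is dominated by a power map, hence $X$ has the property PB.

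Let $A$ be the matrix with rows $\ag_{i,j}$. If these generate $\Z^k$, then $\tg\mapsto\tg^A$ identifies the scheme defined by \eqref{eq:system} with $X\cap H_A$. By Theorem~\ref{main}, it remains to show that $\#P(H_A)\ge2$ for almost all $A$.

Put $\ag_{i,0}=0$. For almost all $A$, the system has a solution and
\begin{equation}\label{eq:indep}
\det(\ag_{1,j_1}-\ag_{1,j'_1},\dots,\ag_{k,j_k}-\ag_{k,j'_k})\neq0\qquad\text{whenever $j_i\ne j'_i$ for all $i$.}
\end{equation}
For a prime $p$ and $u\in\R^k$, the vector $Au$ lies in $\Trop_p(X)$ if and only if each of the minima
\begin{equation}\label{eq:min}
\min_{0\le j\le N}\big(v_p(\gamma_{i,j})+\langle\ag_{i,j},u\rangle\big),\qquad i=1,\dots,k,
\end{equation}
is attained at least twice. By \eqref{eq:indep} there are only finitely many such $u$. By (T2), if one of them is nonzero then $p\in P(H_A)$.

Since the system has a solution, there is an irreducible curve in $\Gm^k$ on which $f_2,\dots,f_k$ vanish. For $k=1$ this curve is $\Gm$ itself. At each point of its smooth projective model, consider the vector of orders of $t_1,\dots,t_k$, and let $u_1,\dots,u_s$ be the nonzero vectors so obtained. Then $s\ge1$ and $u_1+\dots+u_s=0$.

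For each $l$ and each $i\ge2$, the minimum of $\langle\ag_{i,j},u_l\rangle$ over $j$ is attained at least twice. By \eqref{eq:indep}, for $i=1$ it is attained at a single index $j(l)$. These indices are not all equal. Indeed, if they were all equal to $j$, then for $j'\ne j$ the numbers $\langle\ag_{1,j'}-\ag_{1,j},u_l\rangle$ would be positive with sum zero.

Fix $l$ and let $p$ be a prime factor of $\gamma_{1,j(l)}$. It divides no other coefficient of the system. There is $\theta>0$ such that
$$
v_p(\gamma_{1,j(l)})+\theta\langle\ag_{1,j(l)},u_l\rangle=\theta\min_{j\ne j(l)}\langle\ag_{1,j},u_l\rangle.
$$
For $u=\theta u_l$, all the minima \eqref{eq:min} are attained at least twice, and so $p\in P(H_A)$. Two different values of $j(l)$ give two different primes, because the coefficients are pairwise coprime.
\end{proof}

\end{document}
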